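\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\FDR}{\mathrm{FDR}}
\newcommand{\FDP}{\mathrm{FDP}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cO}{\mathcal O}
\newcommand{\Pb}{\overline\Phi}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}[1]{\mathbf 1\{#1\}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Self-consistency and almost convexity:\\ a sharp FDR bound under arbitrary Gaussian dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
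\maketitle

\begin{abstract}
Blanchard and Roquain derived control of the false discovery rate (FDR) from a self-consistency condition on the procedure and a dependency control condition on the $p$-values. For jointly Gaussian statistics, we replace the second by an ``almost convexity condition''. It concerns only the algorithm, and the linear step-up procedure satisfies it. If the nominal level $\alpha$ of this procedure is multiplied by a suitable independent random factor tending to one, its worst-case FDR over all dimensions, means and covariance matrices is asymptotic to $\alpha\sqrt{\log(1/\alpha)/\pi}$ for one-sided tests as $\alpha\to0$, and to half of this for two-sided tests. The best previous dimension-free bound was of order $\alpha\log(1/\alpha)$. Without randomization, the upper bound holds in each model outside a uniformly small set of levels. This establishes a conjecture of Lei, with its two constants, up to the exceptional levels. We also show that exceptional levels do occur when the variances under the alternatives are unrestricted.
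\end{abstract}

\section{Introduction}

The false discovery rate (FDR) of a multiple testing procedure is the mean fraction of true null hypotheses among those it rejects. The usual way of keeping it small is the linear step-up procedure of Benjamini and Hochberg (1995). Blanchard and Roquain (2008, Proposition 2.7) traced the classical guarantees for this procedure to two conditions: self-consistency, which is algorithmic, and dependency control, which is probabilistic. At nominal level $\alpha$, these give $\FDR\le\alpha$ under positive regression dependency (PRDS). Outside this case they give the bound $\alpha\sum_{i\le m}1/i$ of Benjamini and Yekutieli (2001), which is void when the number $m$ of hypotheses is large.

We consider Gaussian statistics with an arbitrary, unknown covariance matrix, for which PRDS generally fails. Put $L=\log(1/\alpha)$, and let $\kappa=1$ for one-sided tests and $\kappa=2$ for two-sided tests. Dobriban (2026) showed that the FDR can exceed $\alpha$ even for $\kappa=2$. Lei (2026) constructed models in which it is
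\begin{equation}\label{eq:lei}
(1+o(1))\,\frac{\alpha}{\kappa}\sqrt{\frac L\pi}\qquad(\alpha\to0).
\end{equation}
He proved that this is the worst case among one-factor models, and conjectured that it is the worst case over all correlation matrices. Wei (2026) extended the upper bound \eqref{eq:lei} to models with $o(\sqrt L/\log L)$ factors. For general correlations he obtained the first dimension-free bound, of order $\alpha L$.

Our main result is that \eqref{eq:lei} is an upper bound for \emph{every} covariance matrix, after a slight averaging over the level. It applies to self-consistent threshold procedures that are \emph{almost convex}. This means that the set of data for which the threshold exceeds a given value is nearly stable under convex combinations. For the linear step-up procedure we obtain the following results:
\begin{itemize}
\item in every Gaussian model, the FDR at level $q$ is at most $(1+o(1))\,q\sqrt{L/\pi}/\kappa$ for all $q\in[\alpha/e,\alpha]$ outside a set of logarithmic measure $O(L^{-1/4}\log L)$, both error terms being uniform over models;
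\item at the random level $\alpha\exp(-L^{-1/4}U)$, with $U$ uniform on $[0,1]$, the worst-case FDR is exactly \eqref{eq:lei};
\item if the statistics of false null hypotheses may have any variance, the worst-case FDR at a prescribed level is of order $\alpha L$, so that the averaging cannot be removed from our theorem.
\end{itemize}

Lei's conjecture as he stated it concerns a prescribed level and unit variances for all statistics. We neither prove nor disprove it in that form. Our results show that any counterexample must be tuned to a vanishing fraction of the nearby levels.

Section~\ref{sec:main} states the conditions and the main theorem. Section~\ref{sec:study} checks the conditions for the step-up procedure and proves the theorem. Section~\ref{sec:appli} gives the three results above, and Section~\ref{sec:disc} discusses related work. The more technical proofs are in the appendix.

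\section{Two algorithmic conditions for an FDR bound}\label{sec:main}

\subsection{Preliminaries and notations}

Let $\cH$ be a finite set of null hypotheses, $\cH_0$ the subset of true ones, and $\Lambda$ a probability measure on $\cH$. We write $|S|=\Lambda(S)$. For a rejection set $R$, put $\FDP(R)=|R\cap\cH_0|/|R|$, with $0/0=0$, and $\FDR(R)=\E[\FDP(R)]$. Uniform $\Lambda$ gives the standard FDR, and general $\Lambda$ a weighted FDR.

Let $\phi$, $\Phi$ and $\Pb$ be the standard normal density, distribution function and tail. Put $G=\kappa\Pb$ and $\ell=-\log\Pb$. The function $\ell$ is convex and increasing, and for $t\ge0$,
\[
t\le\ell'(t)\le t+1,\qquad e^{-(t+2)^2/2}\le\Pb(t)\le\tfrac12e^{-t^2/2}.
\]

\begin{definition}[Gaussian model]
A \emph{Gaussian model} is a possibly degenerate Gaussian vector $X=(X_h)_{h\in\cH}$ with $p$-values $p_h=G(Y_h)$, where $Y_h=X_h$ if $\kappa=1$ and $Y_h=|X_h|$ if $\kappa=2$. For $h\in\cH_0$, the statistic $X_h$ has variance one, and its mean is nonpositive ($\kappa=1$) or zero ($\kappa=2$). Nothing else is assumed. The model is \emph{homoscedastic} if all variances are equal to one.
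\end{definition}

Let $N(t,x)=|\{h:Y_h\ge t\}|$ when $X=x$. A \emph{threshold family} is a Borel map $(q,x)\mapsto T_q(x)\in[0,\infty]$ that is nonincreasing in the level $q\in(0,e^{-2}]$. It defines the procedures $R_q=\{h:Y_h\ge T_q(X)\}$ and the sets
\[
A(t,q)=\{x\in\R^\cH:T_q(x)\ge t\}.
\]
The \emph{linear step-up procedure} corresponds to
\begin{equation}\label{eq:lsu}
T_q(x)=\inf\{t\ge0:G(t)\le qN(t,x)\},\qquad\inf\emptyset=\infty.
\end{equation}
When this infimum is finite, it satisfies $G(T_q)=qN(T_q,x)$.

\subsection{Self-consistency, almost convexity and the FDR}

The first condition is the one of Blanchard and Roquain, for a linear shape function, written in terms of thresholds.

\begin{definition}[Self-consistency]
A threshold family satisfies {\bf SC} if $G(T_q)\le q|R_q|$ whenever $T_q<\infty$.
\end{definition}

\begin{definition}[Almost convexity]
A threshold family satisfies {\bf AC} if, for all levels $q\le eq'$, all $0<t<t^*\le\infty$ and all $\eta\in(0,1/2]$,
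\begin{equation}\label{eq:AC}
(1-\eta)A(t,q)+\eta A(t^*,q')\subset A(t,qe^{-\delta}),\qquad
\delta=6\eta\log\frac1\eta+3e^{\ell(t)-\ell(t^*)}.
\end{equation}
\end{definition}

Neither condition involves the distribution of the data.

\begin{theorem}\label{th:main}
There is a universal constant $C$ with the following property. Consider a Gaussian model and a threshold family satisfying {\bf SC} and {\bf AC}. Let $\alpha\le e^{-2}$ and $L=\log(1/\alpha)$. Let $Q\in[\alpha/e,\alpha]$ be a random level, independent of $X$, such that $\log Q$ has a density bounded by $1/\eps$. Then
\begin{equation}\label{eq:main}
\E\left[\frac{\FDP(R_Q)}Q\right]\le\frac1\kappa\sqrt{\frac L\pi}+CL^{1/4}\log L+\frac{C\log^2L}{\eps}.
\end{equation}
\end{theorem}

\begin{remark}\label{rem:DC}
The dependency control condition bounds the contribution of each true null separately. Even in homoscedastic models, these contributions can be as large as under unspecified dependencies. Take $\kappa=1$, $\Lambda$ uniform and $t_r=\Pb^{-1}(\alpha r/m)$. Use one true null with statistic $W$, and $m-1$ false nulls with statistics $t_j+t_{j+1}-W$, $1\le j<m$. When $t_r<W<t_{r-1}$, the step-up procedure rejects exactly $r$ hypotheses, including the true null. This null therefore contributes $(\alpha/m)\sum_{r\le m}1/r$ to the FDR; compare Lyu and Wang (2026, Theorem 5.2). Our proof has to consider the true nulls together.
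\end{remark}

\section{Study of the conditions and proof of the bound}\label{sec:study}

\subsection{Almost convexity of the step-up procedure}

\begin{proposition}\label{prop:lsu}
The linear step-up procedure satisfies {\bf SC} and {\bf AC}.
\end{proposition}

\begin{proof}
Condition {\bf SC} is immediate. By \eqref{eq:lsu}, $x\in A(t,q)$ means that $qN(s,x)<G(s)$ for all $s\in[0,t)$. Let $x\in A(t,q)$, $x'\in A(t^*,q')$, $x''=(1-\eta)x+\eta x'$ and $s\in[0,t)$. We must show that $qe^{-\delta}N(s,x'')<G(s)$, and we may assume $G(s)\le q$.

Put $u=\min\{\log(1/\eta),\ell(t^*)-\ell(t)\}$. Define $s_-\in[0,t)$ and $s_+\in[0,t^*)$ by $\ell(s_-)=\ell(s)-2\eta u$ and $\ell(s_+)=\ell(s)+u$. Then $(1-\eta)\ell(s_-)+\eta\ell(s_+)\le\ell(s)$. Since $\ell(Y_h)$ is a convex function of the data, $Y_h(x'')\ge s$ forces $Y_h(x)\ge s_-$ or $Y_h(x')\ge s_+$. Hence
\[
N(s,x'')\le N(s_-,x)+N(s_+,x')<\frac{G(s)}q\big(e^{2\eta u}+e^{1-u}\big).
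\]
The last factor is at most $\exp(2\eta u+e^{1-u})\le e^\delta$.
\end{proof}

\subsection{Dependency control along one direction}

We now fix the setting of Theorem~\ref{th:main}; note that $\eps\le1$. The letter $C$ denotes universal constants. We may assume that $L$ exceeds a universal constant, since the left side of \eqref{eq:main} is at most $e/\alpha$. Put
\[
b=\sqrt{2L},\qquad v=\sqrt{2\log L},\qquad q_0=\alpha/e,\qquad T=T_Q,\qquad \cT=\{t:L\ell(t)\in\mathbb N\}.
\]
Thus $\Pb(v)\le1/(2L)$.

Write $X_h=\E X_h+\ip{a_h}Z$, where $Z$ has the standard Gaussian law $\gamma$ on $\R^d$. We regard $A(t,q)$ as a set of values of $Z$, which preserves \eqref{eq:AC}. Define a measure of mass at most one on the unit sphere by
\[
\mu=\sum_{h\in\cH_0}\Lambda(\{h\})\,\delta_{a_h}\quad(\kappa=1),\qquad
\mu=\sum_{h\in\cH_0}\Lambda(\{h\})\,\frac{\delta_{a_h}+\delta_{-a_h}}2\quad(\kappa=2).
\]
We use two probability densities with respect to $\gamma$,
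\[
K_a(t,z)=\frac{\ind{\ip az\ge t}}{\Pb(t)},\qquad \widetilde K_a(t,z)=e^{t\ip az-t^2/2}.
\]
For a set $S$ of directions, let $F_S=\int_SK_a\,d\mu(a)$ and $\Psi_S=\int_S\widetilde K_a\,d\mu(a)$. We drop $S$ when it is the whole sphere, and set $F(\infty,z)=0$. Condition {\bf SC} gives
\begin{equation}\label{eq:start}
\FDP(R_Q)/Q\le F(T,Z)\wedge(e/\alpha),\qquad \ell(T)\ge L.
\end{equation}

Condition {\bf AC} enters through the inequality of Ehrhard (1983), extended to Borel sets by Borell (2003). We use it in the following form. Let $W$ be a Gaussian vector and let $A,A',A''$ be Borel sets with $(1-\eta)A+\eta A'\subset A''$, where $\eta\in[0,1]$. If $\P(W+y\in A)\ge\Phi(c)$ and $\P(W+y'\in A')\ge\Phi(c')$ for real $c,c'$, then
\begin{equation}\label{eq:ehr}
\P\big(W+(1-\eta)y+\eta y'\in A''\big)\ge\Phi\big((1-\eta)c+\eta c'\big).
\end{equation}

The next proposition takes the place of the dependency control condition. Two opposite directions share a single main term, which accounts for the factor $1/\kappa$.

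\begin{proposition}\label{prop:dir}
Let $0<r\le b$ and $t^*\le\infty$ satisfy $\gamma(A(t^*,q_0))>e^{-r^2/2}$. Let $s_0<\dots<s_k$ be points of $\cT$ such that $s_0\ge b+1/b$, $\ell(s_{k-1})\le\ell(t^*)-2\log L$, and
\[
\eta_j:=\frac{s_j-s_{j-1}}{s_j-b}\le\frac1L\qquad(1\le j<k).
\]
For a unit vector $a$, put $D(a)=\sum_{j=0}^{k-1}\E[K_a(s_j,Z)\ind{s_j\le T<s_{j+1}}]$. Then
\[
D(a)+D(-a)\le\phi(0)\int_{s_0}^{s_{k-1}}\frac{r\,dt}{\sqrt{t^2-r^2}}+C\log L+\frac C\eps\Big(\frac1L+\sum_{j=1}^{k-1}\eta_j\log\frac1{\eta_j}\Big).
\]
The same bound holds with $\widetilde K$ in place of $K$.
\end{proposition}

\begin{proof}
Let $P_x$ be the law of $W+xa$, where $W=Z-\ip aZa$ in the case of $K$, and $W=Z$ in the case of $\widetilde K$. Put $g(t,x)=\E[P_x(A(t,Q))]$.

The measure $\widetilde K_a(s_j,\cdot)\gamma$ is $P_{x_j}$ with $x_j=s_j$. The measure $K_a(s_j,\cdot)\gamma$ is the mixture of the $P_{x_j}$, where $\ell(x_j)=\ell(s_j)+\mathcal E$ and $\mathcal E$ is one standard exponential variable. In both cases $x_j\ge s_j$ and, by convexity of $\ell$, $0<x_j-x_{j-1}\le s_j-s_{j-1}$. Summation by parts gives
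\begin{equation}\label{eq:tele}
D(a)\le1+\E\sum_{j=1}^{k-1}d_j(a),\qquad d_j(a)=g(s_j,x_j)-g(s_j,x_{j-1}).
\end{equation}

\emph{Step 1: one increment.} Suppose that $P_y(A(t',q_0))\ge\Phi(-w)$ for some $t'>s_j$, $y\le b$ and $w\in[0,b]$. Put $\eta=(x_j-x_{j-1})/(x_j-y)\le\eta_j$, so that $x_{j-1}=(1-\eta)x_j+\eta y$. We claim that
\begin{equation}\label{eq:step}
d_j(a)\le\phi(0)w\eta+\eta_j+\frac1\eps\Big(6\eta_j\log\frac1{\eta_j}+3e^{\ell(s_j)-\ell(t')}\Big),
\end{equation}
and that the term $\phi(0)w\eta$ can be omitted if $P_{x_j}(A(s_j,q_0))\le1/L$.

Fix $q\in[q_0,\alpha]$ and write $P_{x_j}(A(s_j,q))=\Phi(c)$. We may take $c$ finite: the case $c=-\infty$ is trivial, and $c=\infty$ follows by a limit. Let $f(q)=P_{x_{j-1}}(A(s_j,q))$. By \eqref{eq:AC} and \eqref{eq:ehr},
\[
f(qe^{-\delta})\ge\Phi((1-\eta)c-\eta w)\ge\Phi(c)-\eta-\phi(0)w\eta,
\]
where we used $c\phi(c/2)\le1$. If $\Phi(c)\le1/L$, then $c<0$ and $w\phi(c)\le b(v+1)/L\le1$. The middle term is then at least $\Phi(c-\eta w)\ge\Phi(c)-\eta$. Finally, $\delta$ does not depend on $q$, and $f$ is nonincreasing with values in $[0,1]$. Hence $\E[f(Qe^{-\delta})-f(Q)]\le\delta/\eps$, and the claim follows.

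\emph{Step 2: a reference point.} There exist $y$ and $w\ge0$ with $y^2+w^2\le r^2$ and $P_y(A(t^*,q_0))\ge\Phi(-w)$. For $\widetilde K$, take $(y,w)=(0,r)$. For $K$, the planar set $\{(y,c):\Phi(c)\le P_y(A(t^*,q_0))\}$ has standard Gaussian measure $\gamma(A(t^*,q_0))>e^{-r^2/2}$. It therefore meets the centered disc of radius $r$, and we take $w=|c|$.

By the Cauchy--Schwarz inequality, $w\sqrt{s_j^2-r^2}+ry\le rs_j$. So \eqref{eq:step} holds with $t'=t^*$ and
\[
\phi(0)w\eta\le\omega_j:=\phi(0)\frac{r(s_j-s_{j-1})}{\sqrt{s_j^2-r^2}}.
\]
The same applies to $-a$. The sum of the $\omega_j$ is at most the integral term in the statement.

\emph{Step 3: opposite directions.} Let
\[
t^\dagger=\sup\{t\le t^*:P_y(A(t,q_0))>1/L\text{ for some }y\le0\}.
\]
Replacing $a$ by $-a$ turns $P_x$ into $P_{-x}$. Thus, if $s_j>t^\dagger$, the term $\omega_j$ can be omitted from the bound on $d_j(-a)$.

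If $\ell(s_j)<\ell(t^\dagger)-2\log L$, we apply \eqref{eq:step} to $a$ with some $y\le0$, with $w=v$ and with $t'\uparrow t^\dagger$. This replaces $\omega_j$ by $v\eta_j\le\eta_j\log(1/\eta_j)$ in the bound on $d_j(a)$.

For the remaining indices we count $\omega_j$ twice. The first of them has $\omega_j\le b\eta_j\le1$. The others have $\omega_j\le b(s_j-s_{j-1})\le\ell(s_j)-\ell(s_{j-1})$, and so contribute at most $2\log L$.

The exponential terms in \eqref{eq:step} are dominated by three geometric series with ratio $e^{-1/L}$ and largest term $L^{-2}$. They sum to at most $C/L$. We conclude by \eqref{eq:tele}.
\end{proof}

\subsection{The thresholds at which a true null matters}

Two difficulties remain. The range of $T$ is unbounded as the dimension grows, and on the grid $\cT$ the factors $\log(1/\eta_j)$ are unbounded too. The next lemma deals with both. It attaches to each direction $a$ a horizon $\tau_a$. Roughly speaking, $a$ matters only at thresholds $t<\tau_a$ for which $\P(T_{q_0}\ge t)\ge e^{-r^2/2}$ with $r\approx bt/\tau_a$. Away from $\tau_a$, a much coarser grid suffices.

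Let $n=\lceil L^{1/4}\rceil$, $r_0=\log L$ and $t_0^*=0$. For $1\le i\le n$, put
\[
r_i=\frac{ib}n,\qquad t_i^*=\sup\{t:\gamma(A(t,q_0))\ge2e^{-r_i^2/2}\},
\]
so that
\begin{equation}\label{eq:quant}
\P(T>t_i^*)\le2e^{-r_i^2/2}\le\gamma(A(t_i^*,q_0)).
\end{equation}
Consider the disjoint intervals
\[
I_i=\{t\in\R:t\ge\max(b+1/b,\,t_{i-1}^*),\ \ell(t)\le\ell(t_i^*)-2\log L\}.
\]
Given $\tau_a>0$, let $u_i(a)$ be the largest number of the form $e^{l/L}$, $l\in\mathbb Z$, not exceeding $\tau_a(r_{i-1}-6v)/b$. Then $u_i(a)\ge\tau_a/b$. Put $J_i(a)=I_i\cap[u_i(a),\tau_a)$. Let $\widehat T$ be $T$ rounded down to $\cT$, with $\widehat T=\infty$ if $T=\infty$.

\begin{lemma}\label{lem:hor}
There are numbers $\tau_a\in(0,\infty)$, for $a$ in the support of $\mu$, which are equal for opposite directions and have the following properties.

\noindent(i) We have
\[
\E[F(T,Z)\wedge(e/\alpha)]\le e^{1/L}\sum_{i=1}^n\int\E\big[K_a(\widehat T,Z)\ind{\widehat T\in J_i(a)}\big]\,d\mu(a)+Cn\log L.
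\]

\noindent(ii) Let $0<\theta\le1/L$, $p=1+\theta^3$ and $u\ge\theta^{-19}$. Let $S$ be a set of directions with $\tau_a\ge ue^{5\theta}$. There are nonnegative random variables $V,V'$ with $\E V^p\le C\theta^3\mu(S)$ and $\E V'\le1/u$ such that
\[
F_S(t,Z)\le\Psi_S(t',Z)+V+V'
\]
for all $t,t'\in\cT\cap[u,ue^\theta]$ with $|\log(t/t')|\le\theta^{10}$.
\end{lemma}

The proof is given in Appendix~\ref{app:hor}.

\subsection{Proof of Theorem \ref{th:main}}

By \eqref{eq:start}, it suffices to bound the sum in Lemma~\ref{lem:hor}(i).

\emph{Step 1: cells.} For $\theta\in\{2^{-j}/L:j\ge0\}$, call the intervals $[e^{l\theta},e^{(l+1)\theta})$, $l\in\mathbb Z$, the $\theta$-cells. These partitions are nested. For $t<\tau_a$, let $\theta_a(t)$ be the largest $\theta$ for which the $\theta$-cell $[u,ue^\theta)$ containing $t$ satisfies $ue^{5\theta}\le\tau_a$. The function $\theta_a$ is constant on that cell and nonincreasing, and
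\begin{equation}\label{eq:theta}
\theta_a(t)\ge\min\{1/L,\ \tfrac1{10}\log(\tau_a/t)\}.
\end{equation}
Call $t\in J_i(a)$ \emph{regular} for $a$ if $\theta_a(t)\ge\tau_a^{-1/20}$. The regular points form an initial segment of $J_i(a)$. The cell of a regular point lies in $[u_i(a),\tau_a)$, so its left endpoint is at least $\tau_a/b\ge\theta_a(t)^{-19}$.

\emph{Step 2: changing the density at regular points.} Fix $i$ and $\theta$. Cut each $\theta$-cell into $\lceil\theta^{-9}\rceil$ subcells of equal logarithmic length. For $t\in\cT\cap I_i$, let $t^\circ$ be the first point of $\cT\cap I_i$ in the subcell of $t$.

To each $\theta$-cell associate the set $S$ of directions $a$ such that the cell lies in $[u_i(a),\tau_a)$, $\theta_a=\theta$ on the cell, and $\theta\ge\tau_a^{-1/20}$. When $\widehat T\in I_i$ falls in this cell, Lemma~\ref{lem:hor}(ii) lets us replace $F_S(\widehat T,Z)$ by $\Psi_S(\widehat T^\circ,Z)$, with error $V+V'$.

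A direction belongs to at most $\theta^{-1}\log b$ of the sets $S$, and $\widehat T$ falls in at most one $\theta$-cell. The expected error is therefore at most
\[
\Big(\sum_{\rm cells}\E V^p\Big)^{1/p}+\sum_{\rm cells}\E V'\le(C\theta^2\log b)^{1/p}+2\theta^{18}\le C\theta.
\]
The sum of these errors over $\theta$ and $i$ is at most $Cn/L$.

\emph{Step 3: applying Proposition~\ref{prop:dir}.} For each $a$ and $i$, we are left with at most two sums of the form $D(a)$. The first uses $\widetilde K$, and its points $s_0,\dots,s_{k-1}$ are the $t^\circ$ for regular $t\in\cT\cap J_i(a)$. The second uses $K$ and all the other points of $\cT\cap J_i(a)$. In each case $s_k$ is the first point of $\cT$ after the corresponding part of $J_i(a)$.

Write $\theta=\theta_a(s_{j-1})$. In the first sum, a step of $\cT$ near $s_{j-1}$ has logarithmic length at most $\theta^{38}$. Hence $\eta_j\le4\theta^{10}$, and $\eta_j\ge\theta^{10}/4$ for $j\ge2$. In the second sum, $1/(2L\tau_a^2)\le\eta_j\le1/L$ and $\tau_a<\theta^{-20}$. By \eqref{eq:quant}, the proposition applies to both sums with $r=r_i$ and $t^*=t_i^*$.

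We set aside the term $j=1$ of the first sum, for which $\eta_1\log(1/\eta_1)\le(\log L)/L$. All other terms satisfy
\[
\eta_j\log\frac1{\eta_j}\le C\int_{s_{j-1}}^{s_j}\log\frac1{\theta_a(t)}\,\frac{dt}{t-b}.
\]
For fixed $a$, these intervals do not overlap and lie in $[\max(b+1/b,\tau_a/b),\tau_a]$. On this range, $\int dt/(t-b)\le C\log L$ and $1/(t-b)\le3L/t$. By \eqref{eq:theta}, the total over all $i$ and $j$ is at most
\[
C\log^2L+CL\int_0^{10/L}\log\frac{10}{Ly}\,dy\le C\log^2L.
\]
The remainders in Proposition~\ref{prop:dir} thus add up to at most $Cn\log L+C\eps^{-1}\log^2L$.

\emph{Step 4: the main term.} We show that
\begin{equation}\label{eq:mainterm}
\sum_{i=1}^n\int_{J_i(a)}\frac{r_i\,dt}{\sqrt{t^2-r_i^2}}\le b+CL^{1/4}\log L.
\end{equation}
If $\tau_a\le3b/2$, the left side is at most $\int_b^{3b/2}b(t^2-b^2)^{-1/2}dt=b\operatorname{arccosh}(3/2)<b$.

Otherwise, put $\beta=b/n+7v\le CL^{1/4}$. For $t\in J_i(a)$, the inequality $t\ge u_i(a)$ gives $r_i/t\le b/\tau_a+\beta/t\le3/4$. The function $y/\sqrt{1-y^2}$ is increasing and Lipschitz on $[0,3/4]$. So the left side of \eqref{eq:mainterm} is at most
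\[
\frac{b(\tau_a-b)}{\sqrt{\tau_a^2-b^2}}+C\beta\int_{\tau_a/b}^{\tau_a}\frac{dt}t\le b+C\beta\log b.
\]

It remains to integrate over $a$. For $\kappa=1$ we use $D(a)\le D(a)+D(-a)$. For $\kappa=2$, the measure $\mu$ is symmetric and opposite directions have the same grids, so we may replace $D(a)$ by $(D(a)+D(-a))/2$. Since $\phi(0)b=\sqrt{L/\pi}$, this proves \eqref{eq:main}. \qed

\section{Applications}\label{sec:appli}

In this section, $R_q$ is the linear step-up procedure and $L=\log(1/\alpha)$.

\subsection{The linear step-up procedure at most levels}

The first application involves no randomization.

\begin{corollary}\label{cor:most}
Let $C$ be the constant of Theorem~\ref{th:main}. For every Gaussian model and every $\alpha\le e^{-2}$,
\[
\int_{\alpha/e}^\alpha\left(\frac{\FDR(R_q)}q-\frac1\kappa\sqrt{\frac L\pi}-CL^{1/4}\log L\right)_+\frac{dq}q\le C\log^2L.
\]
In particular,
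\[
\FDR(R_q)\le q\left(\frac1\kappa\sqrt{\frac L\pi}+2CL^{1/4}\log L\right)
\]
for all $q\in[\alpha/e,\alpha]$ outside a set of $dq/q$-measure at most $L^{-1/4}\log L$.
\end{corollary}

\begin{proof}
Let $\eps$ be the $dq/q$-measure of the set on which the integrand is positive. If $\eps>0$, apply Theorem~\ref{th:main} with $Q$ distributed as $dq/(\eps q)$ on this set, and multiply by $\eps$. The second statement follows from Markov's inequality.
\end{proof}

\subsection{Sharp FDR control with a randomized level}

The leading term of Theorem~\ref{th:main} is optimal. To see this, we need a version of Lei's lower bound that holds on a whole interval of levels in a single model. Its proof is in Appendix~\ref{app:low}.

\begin{proposition}\label{prop:low}
For every $\alpha\le e^{-2}$, there is a homoscedastic Gaussian model, with uniform $\Lambda$, such that $\FDR(R_q)\ge q(\sqrt{L/\pi}-1)/\kappa$ for all $q\in[\alpha/e,\alpha]$.
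\end{proposition}

\begin{theorem}\label{th:rand}
Let $Q=\alpha\exp(-L^{-1/4}U)$, where $U$ is uniform on $[0,1]$ and independent of the data. As $\alpha\to0$,
\[
\sup\FDR(R_Q)=\frac\alpha\kappa\sqrt{\frac L\pi}+O\big(\alpha L^{1/4}\log^2L\big).
\]
The supremum may be taken over all Gaussian models and all $\Lambda$, or only over homoscedastic models with uniform $\Lambda$.
\end{theorem}

\begin{proof}
The upper bound follows from Theorem~\ref{th:main} with $\eps=L^{-1/4}$, since $Q\le\alpha$. The lower bound follows from Proposition~\ref{prop:low}, since $Q\ge\alpha(1-L^{-1/4})$.
\end{proof}

This determines the correction needed for an unknown Gaussian covariance. Fix $\zeta\in(0,1)$. For every small enough target $\bar\alpha$, the choice
\[
\alpha=(1-\zeta)\,\frac{\kappa\sqrt\pi\,\bar\alpha}{\sqrt{\log(1/\bar\alpha)}}
\]
gives $\FDR(R_Q)\le\bar\alpha$ in all Gaussian models. This becomes false if $1-\zeta$ is replaced by $1+\zeta$. By comparison, the Benjamini--Yekutieli correction divides $\bar\alpha$ by about $\log m$, and Wei's bound leads one to divide it by a multiple of $\log(1/\bar\alpha)$.

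\subsection{Exceptional levels}

\begin{proposition}\label{prop:exc}
For every $\alpha\le1/16$, there is a Gaussian model, with uniform $\Lambda$, such that $\FDR(R_\alpha)\ge\alpha L/31$.
\end{proposition}

The proof is in Appendix~\ref{app:exc}. Wei's upper bound (2026, Theorem 3.1) only requires the true null statistics to be jointly Gaussian. Hence the worst-case standard FDR over Gaussian models, at a prescribed level, is exactly of order $\alpha L$. By Theorem~\ref{th:rand}, a vanishing random change of the level reduces this order to $\alpha\sqrt L$. The model of Proposition~\ref{prop:exc} is not homoscedastic, so it does not contradict Lei's conjecture.

\section{Discussion and conclusion}\label{sec:disc}

\subsection{Connection with other works}

The summation by parts \eqref{eq:tele} comes from Benjamini and Yekutieli (2001), and was isolated in Lemma 3.2(ii) of Blanchard and Roquain (2008). Under PRDS, the increments in that argument are nonpositive. Here they can be positive, and the Ehrhard--Borell inequality limits their size.

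Wei (2026) proves a maximal inequality for integrated exceedance counts of the true nulls, and combines it with the FDR-linking argument of Su (2018). Lemma~\ref{lem:max} below is a localized form of Wei's inequality, and its proof is his. The linking argument allows the other $p$-values to be arbitrary functions of the null ones. In that generality the order $\alpha L$ cannot be improved, as Su's construction shows. Proposition~\ref{prop:exc} realizes the idea of that construction with Gaussian statistics.

The sharp upper bounds of Lei (2026) and Wei (2026) are proved by conditioning on a few common factors. Shang and Guo (2026) obtain dimension-free bounds when the correlations decay. We use neither structure. The model behind Proposition~\ref{prop:low} is a discrete variant of Lei's. External randomization has also been used under dependence by Xu and Ramdas (2023), for the different purpose of gaining power at a given FDR bound.

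\subsection{Conclusion}

For Gaussian statistics, two conditions on the algorithm alone give an FDR bound that is free of the dimension and of the covariance, with optimal leading constant, once the level is slightly averaged.

Two questions remain. The first is whether exceptional levels exist in homoscedastic models; this is what is left of Lei's conjecture. By Proposition~\ref{prop:exc}, a proof that they do not exist must use the variances of the false null statistics. The second is to find a numerically useful remainder. We have made no attempt to optimize $C$, and our bound is not informative at conventional levels such as $0.05$.

\appendix

\section{Proof of Lemma \ref{lem:hor}}\label{app:hor}

Throughout, $\xi$ is a standard normal variable. We use the Ornstein--Uhlenbeck operators $\cO_\rho f(z)=\E f(\rho z+\sqrt{1-\rho^2}\,Z)$ and two classical facts about them. Norms are taken with respect to $\gamma$.
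\begin{itemize}
\item \emph{Hypercontractivity} (Nelson, 1973). For $p>1$ and $p'=1+(p-1)/\rho^2$, we have $\|\cO_\rho f\|_{p'}\le\|f\|_p$.
\item \emph{Analyticity} (Stein, 1970, Chapter III, Theorem 1 and its proof; see also Liskevich and Perelmuter, 1995). For $1<p\le2$, the map $w\mapsto\cO_{e^{-w}}$ extends to an analytic family of contractions of $L^p$ on the sector $|\arg w|<\pi(p-1)/p$.
\end{itemize}

\subsection{A localized maximal inequality}

For integers $j\ge1$, define the even convex functions
\[
U_j^S(z)=e^j\int_S\big(\ell(|\ip az|)-j\big)_+\,d\mu(a).
\]
They satisfy
\begin{equation}\label{eq:FU}
F_S(t,z)\le e^2U_j^S(z)\qquad\text{if }j=\lfloor\ell(t)\rfloor-1\ge1.
\end{equation}
For a symmetric convex Borel set $B$, let $\sigma_a(B,x)=\P(Z-\ip aZa+xa\in B)$. This function of $x$ is even and, by \eqref{eq:ehr}, nonincreasing on $[0,\infty)$. Therefore
\[
m_j^a(B)=\int_0^\infty ye^{-y}\,\sigma_a\big(B,\ell^{-1}(j+y)\big)\,dy
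\]
is nonincreasing in $j$. We set $m_\infty^a=0$. Since $\ell(|\xi|)$ has density $2e^{-y}$ on $(\log2,\infty)$, we have $\int_BU_j^S\,d\gamma=2\int_Sm_j^a(B)\,d\mu(a)$.

\begin{lemma}\label{lem:max}
Give each direction $a$ in some set a nonempty interval of integers $[j_a^-,j_a^+]$, with $j_a^-\ge1$ and $j_a^+\le\infty$. Let $S_j=\{a:j_a^-\le j\le j_a^+\}$ and $M=\sup_jU_j^{S_j}$. For $\lambda>0$ and a symmetric convex Borel set $B$,
\[
\lambda\,\gamma(B\cap\{M>\lambda\})\le2\int\Big[m^a_{j_a^-}(B)-m^a_{j_a^+}\big(B\cap\{\sup_jU_j\le\lambda\}\big)\Big]d\mu(a),
\]
where the integral is over the given set of directions.
\end{lemma}

\begin{proof}
The sets $C_j=B\cap\{U_l^{S_l}\le\lambda\text{ for all }l<j\}$ are symmetric and convex, and contain $B\cap\{\sup_lU_l\le\lambda\}$. On $C_j\setminus C_{j+1}$ we have $U_j^{S_j}>\lambda$. Hence
\[
\lambda\gamma(C_j\setminus C_{j+1})\le2\int_{S_j}\big[m_j^a(C_j)-m_j^a(C_{j+1})\big]\,d\mu(a).
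\]
Sum over $j$ and use $m_{j+1}^a(C_{j+1})\le m_j^a(C_{j+1})$.
\end{proof}

In particular, the symmetric convex sets $B_r=\{\sup_jU_j\le2e^{r^2/2}\}$ satisfy
\begin{equation}\label{eq:Br}
\gamma(B_r)\ge1-e^{-r^2/2}\ge\Phi(r-2)\qquad(r\ge2).
\end{equation}

\subsection{Construction of the horizons}

Fix $a$ in the support of $\mu$ and $0\le i<n$. Write $r=r_i$; note that $v/r$ is small, because $r\ge\log L$. Let
\[
y_i(a)=\sup\{x\ge0:\sigma_a(B_r,x)\ge\Phi(v)\}.
\]
This is finite because $\mu(\{a\})>0$. We have $2\Pb(y_i(a))\Pb(v)\le\gamma(B_r^c)\le e^{-r^2/2}$, so $y_i(a)\ge r-v-4\ge r/2$.

Also, $\sigma_a(B_r,0)\ge\Phi(r-2)$ by \eqref{eq:Br}. If $\sigma_a(B_r,x)\ge\Phi(-v)$, then \eqref{eq:ehr} gives $\sigma_a(B_r,x')\ge\Phi(v)$ at $x'=x(r-2-v)/(r-2+v)$. Consequently,
\begin{equation}\label{eq:drop}
\sigma_a(B_r,x)\le\Pb(v)\qquad\text{for }x>y_i(a)(1+3v/r).
\end{equation}

Put $\rho=(r-2)/b$ and $B_i'=\{\cO_\rho\mathbf 1_{B_r}\ge1/2\}$. This set is symmetric, and convex by \eqref{eq:ehr}. Markov's inequality and hypercontractivity with $p=r$ give
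\[
1-\gamma(B_i')\le(2e^{-r/2})^{1+(r-1)/\rho^2}\le e^{-(r-2)^2/(2\rho^2)}=\alpha.
\]
If $\rho x>y_i(a)(1+5v/r)$, then $\rho x-v>y_i(a)(1+3v/r)$, and \eqref{eq:drop} yields
\[
\sigma_a(B_i',x)\le2\,\E\,\sigma_a\big(B_r,\rho x+\sqrt{1-\rho^2}\,\xi\big)\le4\Pb(v)\le2/L.
\]

We now define
\[
B^*=B_b\cap\bigcap_{i=0}^{n-1}B_i',\qquad\tau_a=\sup\{x\ge0:\sigma_a(B^*,x)>2/L\}.
\]
Then $1-\gamma(B^*)\le(n+1)\alpha$, and $\tau_a$ is positive and unchanged by $a\mapsto-a$. We have shown that $\rho\tau_a\le y_i(a)(1+5v/r)$. So $\tau_a$ is finite, and
\begin{equation}\label{eq:yi}
y_i(a)\ge\tau_a(r_i-6v)/b\ge u_{i+1}(a).
\end{equation}

\subsection{Part (i)}

The event $\{T>t_n^*\}\cup\{Z\notin B^*\}$ has probability at most $(n+3)\alpha$, so it contributes at most $Cn$. On the event $E_i=\{t_{i-1}^*<T\le t_i^*,\ T<\infty,\ Z\in B^*\}$, put $j=\lfloor\ell(T)\rfloor-1$. Call a direction $a$ \emph{early} if $j\le\ell(y_{i-1}(a))-2\log L$, and \emph{late} if $j\ge\ell(\tau_a)$. Since $x\mapsto x\wedge(e/\alpha)$ is subadditive, we may treat the early, late and remaining directions separately.

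\emph{Early directions.} By \eqref{eq:FU}, their part of $F(T,Z)$ is at most $e^2M$, where $M$ is as in Lemma~\ref{lem:max} with $j_a^-=1$ and $j_a^+=\lfloor\ell(y_{i-1}(a))-2\log L\rfloor$. By the definition of $y_{i-1}(a)$,
\[
1-m^a_{j_a^+}(B_{r_{i-1}})\le\Pb(v)+\int_{2\log L}^\infty ye^{-y}\,dy\le\frac1L.
\]
Let $\lambda_i=2e^{r_{i-1}^2/2}$. The lemma with $B=\R^d$ gives $\P(M>\lambda)\le2/\lambda$ for all $\lambda>0$, and $\P(M>\lambda)\le2/(L\lambda)$ for $\lambda\ge\lambda_i$. Hence
\[
\E[(M\wedge\alpha^{-1})\mathbf 1_{E_i}]\le\E[(M\wedge\lambda_i)\mathbf 1_{E_i}]+2.
\]
For $i\ge2$, the first term on the right is at most $\lambda_i\P(T>t^*_{i-1})\le4$, by \eqref{eq:quant}. For $i=1$, it is at most $1+2\log\lambda_1\le C\log^2L\le Cn\log L$.

\emph{Late directions.} Take $j_a^-=\lceil\ell(\tau_a)\rceil$, $j_a^+=\infty$ and $B=B^*$. Then $m^a_{j_a^-}(B^*)\le2/L$, so $\gamma(B^*\cap\{M>\lambda\})\le4/(L\lambda)$. Thus $\E[(M\wedge\alpha^{-1})\mathbf 1_{B^*}]\le5$.

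\emph{Remaining directions.} If $\widehat T\in J_i(a)$, we use $K_a(T,Z)\le e^{1/L}K_a(\widehat T,Z)$. Suppose that $\widehat T\notin J_i(a)$. By \eqref{eq:yi}, the bound $\ell(T)\ge L$ and the estimate $\ell(b+1/b)\le L+C\log L$, the number $\ell(T)$ is then within $C\log L$ of one of
\[
L,\qquad\ell(t_{i-1}^*),\qquad\ell(t_i^*),\qquad\ell(y_{i-1}(a)),\qquad\ell(\tau_a).
\]
For every $y$, we have $\E[K_a(T,Z)\ind{y\le\ell(T)\le y+1}]\le e^{y+1}\P(\ell(\xi)\ge y)\le e$. This case therefore contributes at most $C\log L$ for each $i$, which proves (i).

\subsection{Part (ii)}

Write $\Psi=\Psi_S$, $\bar s=ue^{3\theta}$ and $\Delta=\theta^4u$.

\emph{Step 1: a moment bound.} Let $r\ge b$ and $z\in B_r$. Then $\mu\{a:\ip az\ge y\}\le Ce^{r^2/2}\Pb(y)$ for all real $y$. This follows from \eqref{eq:FU} if $\ell(y)\ge2$, and is trivial otherwise. Integrating against $\bar se^{\bar sy-\bar s^2/2}\,dy$ gives $\Psi(\bar s,z)\le Ce^{r^2/2}$.

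Let $a\in S$. Since $B_r\supset B^*$,
\[
\P(Z+(\tau_a-1)a\in B_r)\ge\frac2L\,\P(|\xi|<1)\ge\Phi(-v).
\]
Moreover, $\bar s+1\le(1-\theta)(\tau_a-1)$. So \eqref{eq:ehr} and \eqref{eq:Br} give, for $0\le x\le\bar s+1$,
\[
\P(Z+xa\in B_r)\ge\Phi(\theta(r-2)-v).
\]
The smallest $r\ge b$ with $Z+xa\in B_r$ is thus stochastically smaller than $2(v+|\xi|)/\theta$. It follows that
\begin{equation}\label{eq:mom}
\E\big[\Psi(\bar s,Z+xa)^{\theta^3}\big]\le C\,\E\,e^{4\theta(v^2+\xi^2)}\le C\qquad(0\le x\le\bar s+1).
\end{equation}
In particular, $\|\Psi(\bar s,\cdot)\|_p^p=\int_S\E[\Psi(\bar s,Z+\bar sa)^{p-1}]\,d\mu(a)\le C\mu(S)$.

\emph{Step 2: analytic continuation.} Let $\Omega$ be the complex $\Delta$-neighborhood of $[u,ue^\theta]$. For $s\in\Omega$, the number $w=\log(\bar s/s)$ satisfies $\operatorname{Re}w\ge3\theta/2$ and $|\operatorname{Im}w|\le3\theta^4/2$. Hence $|\arg w|\le\theta^3$. The identity $\Psi(s,\cdot)=\cO_{e^{-w}}\Psi(\bar s,\cdot)$ holds for real $w>0$, and extends to the sector by analyticity. So $\E|\Psi(s,Z)|^p\le C\mu(S)$ on $\Omega$.

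Let $M$ now be the supremum of $|\Psi(s,Z)|$ on the $\Delta/2$-neighborhood of $[u,ue^\theta]$. Since $|\Psi|^p$ is subharmonic in $s$,
\[
\E M^p\le C\Delta^{-2}\operatorname{area}(\Omega)\,\mu(S)\le C\theta^{-3}\mu(S).
\]
On the $\Delta/4$-neighborhood, Cauchy's estimate gives $|\partial_s\Psi|\le4M/\Delta$.

\emph{Step 3: Fourier inversion.} Let $t\in[u,ue^\theta]$. Put $\chi(y)=e^{-ty}$ for $y\ge0$ and $\chi(y)=e^{t^2y}$ for $y<0$, so that $\ind{y\ge0}\le\chi(y)e^{ty}$. Apply Fourier inversion to $\chi$, take $y=\ip az-t$, and integrate over $a\in S$. This gives
\begin{equation}\label{eq:fourier}
F_S(t,z)\le\int_\R c_t(\omega)\Psi(t+\mathrm i\omega,z)\phi(\omega)\,d\omega,\qquad
c_t(\omega)=\ell'(t)\Big(\frac1{t+\mathrm i\omega}+\frac1{t^2-\mathrm i\omega}\Big).
\end{equation}
Here $|c_t(\omega)-1|\le C(1+|\omega|)/t$ and $\int|c_t|\le Ct^2$.

By Step 2, the integral over $|\omega|\le\Delta/4$ differs from $\Psi(t',Z)$ by at most
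\[
CM\Big(\frac1u+\frac{1+\theta^{10}u}\Delta+\Pb(\Delta/4)\Big)\le C\theta^6M=:V.
\]
Thus $\E V^p\le C\theta^3\mu(S)$.

Let $V'$ be the sum, over $t\in\cT\cap[u,ue^\theta]$, of the integrals over $|\omega|>\Delta/4$ of the modulus of the integrand in \eqref{eq:fourier}. There are at most $u^3$ such $t$. To obtain $\E V'\le Cu^5e^{-\sqrt u}\le1/u$, it suffices to prove that, for $|\omega|>\Delta/4$,
\begin{equation}\label{eq:high}
e^{-\omega^2/2}\,\E|\Psi(t+\mathrm i\omega,Z)|=\E\Big|\int_Se^{\mathrm i\omega\ip aZ}\widetilde K_a(t,Z)\,d\mu(a)\Big|\le Ce^{-\sqrt u}.
\end{equation}

\emph{Step 4: high frequencies.} Put $\rho=t/\bar s\le e^{-2\theta}$, so that $\widetilde K_a(t,\cdot)=\cO_\rho\widetilde K_a(\bar s,\cdot)$. Let $\lambda=e^{u/4}$ and
\[
f_a(z)=\widetilde K_a(\bar s,z)\,\ind{\Psi(\bar s,z)\le\lambda,\ \Psi(\bar s,z+a)\le\lambda}.
\]
Markov's inequality and \eqref{eq:mom}, with $x=\bar s$ and $x=\bar s+1$, give $\|\widetilde K_a(\bar s,\cdot)-f_a\|_1\le C\lambda^{-\theta^3}\le Ce^{-\sqrt u}$. We may therefore replace $\widetilde K_a(t,\cdot)$ by $\cO_\rho f_a$ in \eqref{eq:high}.

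Given $Z$, let $Z_1,Z_2$ be independent with law $\mathcal N(\rho Z,(1-\rho^2)I)$. Given $(Z_1,Z_2)$, the vector $Z$ is Gaussian with covariance $\frac{1-\rho^2}{1+\rho^2}I$, and $\frac{1-\rho^2}{1+\rho^2}\ge\theta$. Hence
\[
\E\Big|\int_Se^{\mathrm i\omega\ip aZ}\cO_\rho f_a(Z)\,d\mu(a)\Big|^2
\le\E\iint_{S\times S}e^{-\theta\omega^2|a-a'|^2/2}f_a(Z_1)f_{a'}(Z_2)\,d\mu(a')\,d\mu(a).
\]
Fix $a$ and consider the integral over $a'$. The directions with $|a-a'|>1/2$ contribute at most $\lambda e^{-\theta\omega^2/8}\le\lambda e^{-u/2}$, because $\int_Sf_{a'}\,d\mu(a')\le\lambda$.

Any two directions in $S_a=\{a'\in S:|a-a'|\le1/2\}$ have inner product at least $1/2$. If $f_{a''}(z)>0$ for some $a''\in S_a$, then
\[
\lambda\ge\Psi(\bar s,z+a'')\ge e^{\bar s/2}\int_{S_a}\widetilde K_{a'}(\bar s,z)\,d\mu(a').
\]
So $S_a$ also contributes at most $\lambda e^{-u/2}$. Since $\E f_a(Z_1)\le1$, the second moment is at most $2e^{-u/4}$. This proves \eqref{eq:high} and the lemma. \qed

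\section{Proof of Proposition \ref{prop:low}}\label{app:low}

Let $c=\sqrt{2L}-1$, so that $e^{c^2/2}\le1/(4\alpha)$. Fix an integer $k$ and a small $\rho>0$. Put $w_j=jc/k$ and $t_j=w_j/\rho$. Let $W$ and the $\xi_h$ be independent standard normal variables. For $1\le j\le k$, take a group of false nulls with common statistic $t_j+w_j-W$, whose proportion tends to $G(t_j)/\alpha$ as $m\to\infty$. All other hypotheses are true, with statistics $\rho W+\sqrt{1-\rho^2}\,\xi_h$. We let $m\to\infty$ and then $\rho\to0$; the proportion of true nulls tends to one.

Condition on $W=w\in(w_{j-1},w_j)$. Let $N_0(s)$ be the volume of true nulls with $Y_h\ge s$. By the Glivenko--Cantelli theorem and $\ell'(s)=s+O(1)$, uniformly over $0\le s\le c/\rho+c$,
\[
\frac{N_0(s)}{G(s)}=o(1)+e^{-\rho^2s^2/2}\times\begin{cases}e^{\rho sw},&\kappa=1,\\ \cosh(\rho sw),&\kappa=2.\end{cases}
\]
The main term lies between $\kappa^{-1}e^{\rho sw-\rho^2s^2/2}$ and $e^{w^2/2}\le1/(4\alpha)$.

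Fix $0<\zeta<\min(w-w_{j-1},w_j-w)$. If $s\le t_j-\zeta$, every group $l$ counted in $N(s,X)$ satisfies $s\le t_l-\zeta$, and so has volume $o(G(s))$. Thus $\alpha N(s,X)<G(s)$ for all such $s\ge0$. At $s=t_j+\zeta$, group $j$ is counted, and its volume divided by $G(s)$ tends to infinity. Hence $|T_q-t_j|\le\zeta$ for all $q\in[\alpha/e,\alpha]$, and
\[
\inf_q\frac{\FDP(R_q)}q=\inf_q\frac{N_0(T_q)}{G(T_q)}\ge\frac1\kappa e^{w_jw-w_j^2/2}-o(1).
\]
By Fatou's lemma, the lower limit of $\inf_q\FDR(R_q)/q$ is at least
\[
\frac1\kappa\sum_{j=1}^k\int_{w_{j-1}}^{w_j}\phi(w-w_j)\,dw.
\]
As $k\to\infty$, this tends to $c\phi(0)/\kappa>(\sqrt{L/\pi}-1)/\kappa$. \qed

\section{Proof of Proposition \ref{prop:exc}}\label{app:exc}

Let $n=\lfloor\log_2(1/\alpha)\rfloor\ge4$, $k=2^n$ and $t_j=G^{-1}(\alpha2^{-j})$. Let $\mathcal J=\{\lceil n/2\rceil,\dots,n\}$, which has cardinality $n_0\ge L/(2\log2)$. The map $j\mapsto t_j$ is increasing and concave, so
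\begin{equation}\label{eq:conc}
t_l+t_{l+1}\ge t_0+t_{n+1}\qquad(l\in\mathcal J).
\end{equation}
Take independent standard normal variables $\xi_1,\dots,\xi_k$ and a small rational $\varpi>0$. The hypotheses are as follows.
\begin{itemize}
\item For each $i\le k$, a true null of volume $1/(2k)$ has statistic $\xi_i$.
\item For each $i\le k$ and $l\in\mathcal J$, a false null $(i,l)$ of volume $\varpi$ has statistic $t_l+t_{l+1}-\xi_i$.
\item For each $l\in\mathcal J$, a false null has the constant statistic $t_l$. The volumes are chosen so that those of index at least $l$ add up to
\[
2^{-l}-\frac1{2k}-\varpi\big((k-1)n_0+n-l+1\big).
\]
\item The remaining volume goes to a false null with constant statistic $1<t_0$.
\end{itemize}
For small $\varpi$, all volumes are positive rationals. By duplicating hypotheses we may take $\Lambda$ uniform.

For $j\in\mathcal J$, let $E_{ij}$ be the event that $t_j<\xi_i<t_{j+1}$ and that the other true nulls have $p$-values above $\alpha$. These events are disjoint. Since $\alpha\le1/k$,
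\[
\P(E_{ij})=\kappa^{-1}\alpha2^{-j-1}(1-\alpha)^{k-1}\ge\frac{\alpha2^{-j-1}}{\kappa e}.
\]
On $E_{ij}$, inequality \eqref{eq:conc} shows that all false null statistics are positive, and that those of the hypotheses $(i',l)$ with $i'\ne i$ exceed $t_n$.

Let $l\in\mathcal J$ with $l\le j$. Let $s\in(t_{l-1},t_l]$, or $s\in[t_0,t_l]$ if $l=\min\mathcal J$. No hypothesis $(i,l')$ with $l'<l$ is counted at $s$, because its statistic is below $t_{l'}$. The choice of volumes then gives
\[
N(s,X)\le2^{-l}=G(t_l)/\alpha.
\]
At $s=t_l$, equality holds if and only if $(i,l)$ is counted. This means $\xi_i\le t_{l+1}$, that is, $l=j$. Since $T_\alpha\ge t_0$ always, we conclude that $T_\alpha=t_j$ and $\FDP(R_\alpha)=2^j/(2k)$ on $E_{ij}$. Summing over $i$ and $j$,
\[
\FDR(R_\alpha)\ge\frac{\alpha n_0}{4\kappa e}\ge\frac{\alpha L}{16e\log2}>\frac{\alpha L}{31}.
\]
\qed

\end{document}
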